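# The equivariant Tamagawa invariant $T\Omega(L/\mathbf{Q},0)$ for CM fields with abelian real subfield

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

To a Galois extension of number fields $L/K$, Chinburg [9] attached a class $\Omega(L/K,3)$ which measures the Galois module structure of the $S$-units. He conjectured that it equals the class $W_{L/K}$ defined by the symplectic root numbers. Burns [3] lifted the difference to an invariant $T\Omega(L/K,0)$ in a relative K-group. The vanishing of this invariant (Conjecture 2.3) is the equivariant Tamagawa number conjecture [4] for $h^0(\mathrm{Spec}\,L)$. In this paper I shall prove that $T\Omega(L/\mathbf{Q},0)=0$ for every Galois CM field $L$ whose maximal real subfield is abelian over $\mathbf{Q}$. This covers the Galois closure of every quartic CM field, and it settles Chinburg's conjecture for all totally imaginary quaternion fields.

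For abelian fields the conjecture was proved by Burns and Greither [5] and by Flach [14]. Dasgupta, Kakde and Silliman [11] proved its minus part for abelian CM extensions. For our fields the odd-primary part follows from these results and a reduction due to Nickel (see [11] §1.2). What is new is the prime 2, where the group-ring does not split into plus and minus parts and where the non-abelian reduction is left open in [11]. For quaternion fields Chinburg's conjecture lies entirely at this prime. It was known for certain infinite families ([10], see also [21]), and Burns and Flach proved Conjecture 2.3 for one such family ([4] Part II). Roblot and Weiss [20] tested a related 2-adic congruence numerically for the dihedral group of order eight. Totally real quaternion fields are not covered by the present method.

In §2 the invariant is recalled, together with the known cases which we use. In §3 we give a criterion for a function on characters to be a determinant, and introduce a ring which records congruences between determinants. In §4 the 2-adic L-functions of Deligne and Ribet are shown to lie in this ring. These congruences are a form of the Möbius–Wall congruences of Ritter and Weiss ([18], [19]), whose method I follow. In §5 we twist by the character of $\mathbf{Q}(i)$, so as to make every character odd, and complete the proof.

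## 2 Relative K-groups and the invariant $T\Omega(L/K,0)$

**2.1** *The Hom-description*

Let $H$ be a finite group with character ring $R(H)$. For a square matrix $\Phi$ over $\mathbf{Z}_p[H]$ and a $\mathbf{C}_p$-representation $\rho$ with character $\chi$, put $Det(\Phi)(\chi)=\det\rho(\Phi)$. There is an isomorphism
$$K_0(\mathbf{Z}_p[H],\mathbf{C}_p)\cong \frac{Hom(R(H),\mathbf{C}_p^*)}{Det(\mathbf{Z}_p[H]^*)}.$$
Each field isomorphism $\mathbf{C}\cong\mathbf{C}_p$ induces a map $K_0(\mathbf{Z}[H],\mathbf{R})\to K_0(\mathbf{Z}_p[H],\mathbf{C}_p)$. An element which is killed by all these maps, for all $p$, is zero (see [8] §8). From now on we fix $p$ and one such isomorphism.

We shall use two elementary facts about units. An element of $\mathbf{Z}_p[H]$ is a unit if all its determinants are $p$-adic units. Also, units lift along surjections of $p$-adic group-rings, since these rings are semi-local.

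**2.2** *The invariant*

Let $E/K$ be a Galois extension of number fields with group $H$. The element $T\Omega(E/K,0)\in K_0(\mathbf{Z}[H],\mathbf{R})$ is the class of the leading terms at $s=0$ of the Artin L-functions, minus the class of a Tate sequence trivialised by the Dirichlet regulator ([3], [2]). It is natural with respect to subgroups and quotients of $H$. In the Hom-description these operations correspond to induction and inflation of characters.

Write $\check\chi$ for the contragredient of $\chi$. It will be convenient to call $\omega$ a *representative* of $T\Omega(E/K,0)$ if $\chi\mapsto\omega(\check\chi)$ represents its image in $K_0(\mathbf{Z}_p[H],\mathbf{C}_p)$. The subgroup $Det(\mathbf{Z}_p[H]^*)$ is stable under $\chi\mapsto\check\chi$, so this convention is harmless.

**Conjecture 2.3** ([3], [4])
$$T\Omega(E/K,0)=0.$$

We shall use the following known cases.

**Theorem 2.4**

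*Let $\omega$ be a representative of $T\Omega(E/K,0)$.*

(i) ([5], [14]) *If $K=\mathbf{Q}$ and $H$ is abelian then $\omega\in Det(\mathbf{Z}_p[H]^*)$.*

(ii) ([11] Theorem 1 and §1.1) *Suppose that $H$ is abelian, $K$ is totally real and $E$ is a CM field with complex conjugation $j$. Then there is a unit $v$ of $\mathbf{Z}_p[H]/(1+j)$ such that $\omega(\psi)=\psi(v)$ for every linear character $\psi$ with $\psi(j)=-1$.*

*Both statements include $p=2$.*

**2.5** *Totally odd characters at the prime 2*

Let $M/\mathbf{Q}$ be a totally real Galois extension with group $G$, and let $\tau$ be the non-trivial character of $\mathbf{Q}(i)/\mathbf{Q}$. Then $H=Gal(M(i)/\mathbf{Q})$ is $G\times\langle j\rangle$, where $j$ is complex conjugation. The map $h\mapsto\tau(h)\,h|_M$ extends to a ring homomorphism $\pi:\mathbf{Z}_p[H]\to\mathbf{Z}_p[G]$. For every character $\theta$ of $G$ we have $Det(\pi\Phi)(\theta)=Det(\Phi)(\theta\tau)$.

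Let $S$ be a finite set of primes containing 2 and the primes ramified in $M$. Write $L_S(s,\chi)$ for the Artin L-function with the Euler factors at $S$ removed. Fix a prime $\ell\notin S$ and a Frobenius element $\sigma_\ell$.

**Lemma 2.6**

*Let $p=2$. There is a representative $\omega$ of $T\Omega(M(i)/\mathbf{Q},0)$ and a square matrix $\Phi$ over $\mathbf{Z}_2[G]$ such that, for every character $\theta$ of $G$,*
$$\omega(\theta\tau)\,Det(\Phi)(\theta)=2^{-\theta(1)}L_S(0,\theta\tau)\,Det(1-\tau(\ell)\ell\sigma_\ell)(\theta).$$

**Proof**

We use the standard description of the invariant by means of the modified Weil-étale complex ([6] §2, [7] §10). This is a complex $P\to P'$ of finitely generated projective $\mathbf{Z}[H]$-modules of equal rank. Its kernel is the group of $S$-units congruent to 1 modulo $\ell$, which is torsion-free. Its cokernel maps onto the group of divisors of degree zero supported above $S\cup\{\infty\}$. The invariant compares this complex, trivialised by the regulator, with the leading terms of the functions $L_S(s,\check\chi)\,Det(1-\ell^{1-s}\sigma_\ell)(\check\chi)$.

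Choose $\mathbf{Z}_2[H]$-bases, and let $\Psi$ be the matrix of the differential, acting on row vectors. We obtain a representative $\omega$ such that
$$\omega(\check\chi)\,Det(\Psi)(\chi)=L_S(0,\check\chi)\,Det(1-\ell\sigma_\ell)(\check\chi)$$
for each irreducible $\chi$. Indeed, if $\chi$ occurs in the $S$-units then both sides vanish. Otherwise the regulator does not intervene and the formula is the definition of $\omega$.

Since $S$ is not empty, the cokernel of $\Psi$ maps onto the permutation module $\mathbf{Z}_2[H/\langle j\rangle]$ of the infinite places. As $\pi(j)=-1$, the cokernel of $\pi\Psi$ maps onto $\mathbf{Z}_2[G]/2$. The resulting map $\mathbf{Z}_2[G]^r\to\mathbf{Z}_2[G]/2$ lifts to a surjection onto $\mathbf{Z}_2[G]$, whose kernel is free. After conjugating $\pi\Psi$ we may therefore assume that its first column is divisible by 2. Divide this column by 2, transpose the matrix and invert the group elements. The result is the required $\Phi$. □

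## 3 Determinants for groups with commutator subgroup of order two

**3.1** In this section $G$ is a finite group with commutator subgroup $\{1,z\}$ and centre $Z$. Then $z$ and all squares are central, and $G$ is the product of a 2-group and an abelian group of odd order. The commutator is a non-degenerate alternating form on the $\mathbf{F}_2$-vector space $G/Z$.

Fix a maximal abelian subgroup $A$. It contains $Z$ and is normal. The quotient $\Sigma=G/A$ is elementary abelian of order $2^m=[A:Z]$, where $m\geq1$. The letters $U$ and $W$ will denote subgroups between $A$ and $G$. They act on $\Sigma$-sets through their images in $\Sigma$.

Let $\psi$ be a linear character of $U$. If $U\neq A$, or if $\psi(z)=1$, then $Ind_U^G\psi$ is a sum of linear characters. If $U=A$ and $\psi(z)=-1$ then $Ind_A^G\psi$ equals $2^m\psi$ on $Z$, vanishes elsewhere, and is irreducible. Every non-linear irreducible character arises in this way.

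**Proposition 3.2**

*Let $f\in Hom(R(G),\mathbf{C}_p^*)$ be trivial on the linear characters. Suppose that there is $v\in\mathbf{Z}_p[A]^*$ with $f(Ind_A^G\psi)=\psi(v)$ for all linear characters $\psi$ of $A$. If $p=2$, suppose also that $v-1$ lies in the ideal $(2^{m+1},1+z)$. Then $f\in Det(\mathbf{Z}_p[G]^*)$.*

**Proof**

Put $R=\mathbf{Z}_p[G]/(1+z)$ and $C=\mathbf{Z}_p[Z]/(1+z)$. Let $b$ be the image of $v$ in $\mathbf{Z}_p[A]/(1+z)$, a ring which is free over $C$ on a basis containing 1. Since $\psi(b)$ depends only on $\psi|_Z$, we have $b\in C^*$. When $p=2$ we have $b\in1+2^{m+1}C$.

For odd $p$ the ring $R$ is a direct factor of $\mathbf{Z}_p[G]$. It is isomorphic to $M_{2^m}(C)$, because the group-ring of a 2-group is a product of matrix rings over unramified extensions of $\mathbf{Z}_p$. Hence $b$ is the reduced norm of a unit of $R$, which proves the result.

Now let $p=2$. An element $1+2x$ of $1+2R$ lifts to a unit $1+(1-z)\tilde x$ of $\mathbf{Z}_2[G]$, whose determinant is trivial on linear characters. So it suffices to show that $b\in Nrd(1+2R)$.

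The reduced trace is given by $Trd(g)=2^mg$ for $g\in Z$ and $Trd(g)=0$ for $g\notin Z$. In particular, under every character, $Nrd(1+2x)$ is congruent to 1 modulo 4. The logarithm is injective on such numbers, and $\log Nrd=Trd\log$. It is therefore enough to show that the subgroup
$$J=Trd(\log(1+2R))\subseteq2^{m+1}C$$
is all of $2^{m+1}C$.

The elements of $\exp(4R)$ show that $J$ contains $2^{m+2}C$. Let $\bar J$ be the image of $2^{-m-1}J$ in $C/2=\mathbf{F}_2[Z/\langle z\rangle]$. Since $\log(1+2x)\equiv2(x-x^2)$ modulo $4R$, the group $\bar J$ contains $g^2$ for each $g\notin Z$, and $h+h^2$ for each $h\in Z$. Choose $g\notin Z$ of order dividing $2^{k+1}$, for some $k$. For any $h\in Z$ we then have, modulo $\bar J$,
$$h\equiv h^{2^{k+1}}=((gh)^2)^{2^k}\equiv(gh)^2\equiv0.$$
Thus $\bar J=C/2$, as required. □

**3.3** *The ring $\mathcal{B}(G)$*

The group $\Sigma$ acts on $A$ by conjugation. A *weighted set* is a finite $\Sigma$-set $X$ together with an equivariant map $w:X\to A$. It determines a family
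$$\Big(\sum_{x\in X^U}w(x)\Big)_U\in\prod_{A\subseteq U\subseteq G}\mathbf{Z}_2[A].$$
Let $\mathcal{B}(G)$ be the $\mathbf{Z}_2$-span of all these families. It is closed. It is also a subring, since a cartesian product of weighted sets is weighted by the product of the weights. This is a variant of the crossed Burnside ring of [17].

**Lemma 3.4**

*Suppose that $\xi\in\mathcal{B}(G)$ satisfies $\xi_U=0$ for all $U\neq A$, and that $(1+z)\xi_A=0$. Then $\xi_A\in2^m\mathbf{Z}_2[A]$.*

**Proof**

The family of a single orbit with stabiliser $W$ is constant on the subgroups $U\subseteq W$ and zero on the others. Grouping orbits by their stabilisers gives $\xi_U=\sum_{W\supseteq U}\eta_W$, where $\eta_A$ is a combination of the traces $Tr(a)=\sum_{\sigma\in\Sigma}a^\sigma$. By descending induction $\eta_W=0$ for $W\neq A$, so that $\xi_A=\eta_A$.

Now $Tr(a)=2^ma$ for $a\in Z$, and $Tr(a)=2^{m-1}(1+z)a$ for $a\in A\setminus Z$. Hence $\xi_A=2^mx_1+2^{m-1}(1+z)x_2$, with $x_1$ supported on $Z$ and $x_2$ supported off $Z$. Multiplying by $1+z$ and comparing supports gives $(1+z)x_2=0$. □

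**Lemma 3.5**

*Let $(X,w)$ be a weighted set consisting of one orbit, with stabiliser $W$. Let $Y$ be a finite $W/A$-set and let $n\in\mathbf{Z}_2$. Then $\mathcal{B}(G)$ contains the family whose component at $U$ is $n^{|U\backslash Y|}\sum_{x\in X}w(x)$ for $U\subseteq W$, and zero otherwise.*

**Proof**

If $n$ is a positive integer, this is the family of $\Sigma\times_{W/A}Map(Y,\{1,\ldots,n\})$, with weights pulled back from $X$. The general case follows by continuity in $n$. □

Let $\Phi$ be an $r\times r$ matrix over $\mathbf{Z}_2[G]$. Right multiplication by $\Phi$ is an endomorphism of the free left $\mathbf{Z}_2[U]$-module $\mathbf{Z}_2[G]^r$. Write $\Phi_U\in\mathbf{Z}_2[U^{ab}]$ for its determinant after extension of scalars to $\mathbf{Z}_2[U^{ab}]$. Thus $\psi(\Phi_U)=Det(\Phi)(Ind_U^G\psi)$ for each linear character $\psi$ of $U$. Let $ver_U:\mathbf{Z}_2[U^{ab}]\to\mathbf{Z}_2[A]$ be the ring homomorphism induced by the transfer.

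**Proposition 3.6**

*The family $(ver_U(\Phi_U))_U$ lies in $\mathcal{B}(G)$.*

**Proof**

By continuity we may assume that each entry of $\Phi$ is a sum of group elements. Write $\Phi_{ik}=\sum_eg_e$, where $e$ runs over the edges from $i$ to $k$ in a finite directed multigraph.

Put $Y=(A\backslash G)\times\{1,\ldots,r\}$, a free $\Sigma$-set. A *$U$-configuration* assigns to each $y=(Us,i)\in U\backslash Y$ an edge $e(y)$, from $i$ to some $k$, in such a way that the map $\varphi(y)=(Usg_{e(y)},k)$ is a permutation of $U\backslash Y$. Choose coset representatives $s_y$ and write $s_yg_{e(y)}=h_ys_{\varphi(y)}$ with $h_y\in U$. The *weight* of the configuration is $\prod_yh_y\in U^{ab}$. It does not depend on the representatives. Expanding the determinant shows that $\Phi_U$ is the sum, over all $U$-configurations, of $sgn(\varphi)$ times the weight.

The $A$-configurations form a weighted set $X$ under left translation by $\Sigma$. The $U$-configurations are in bijection with $X^U$. If $\{u_t\}$ represents $A\backslash U$, we may use the elements $u_ts_y$ as representatives for $A\backslash G$. With this choice the definition of the transfer shows that the weight of $x\in X^U$ is $ver_U$ of the weight of the corresponding $U$-configuration.

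It remains to deal with the signs. Let $x\in X$ have stabiliser $W$ and permutation $\varphi$, and let $Y/\varphi$ be the $W$-set of cycles of $\varphi$. For $U\subseteq W$, the permutation induced on $U\backslash Y$ has $|U\backslash(Y/\varphi)|$ cycles. Its sign is therefore $(-1)^{|U\backslash Y'|}$, where $Y'=Y\sqcup(Y/\varphi)$. This sign is constant on the orbit of $x$. Now apply Lemma 3.5, with $n=-1$, to each orbit. □

## 4 The 2-adic L-functions

**4.1** *The measures of Deligne and Ribet*

Let $M$, $S$ and $\ell$ be as in §2.5, and suppose that $G=Gal(M/\mathbf{Q})$ is as in §3.1. Let $\mathbf{Q}_n$ be the $n$-th layer of the cyclotomic $\mathbf{Z}_2$-extension of $\mathbf{Q}$. For $0\leq n\leq\infty$ put $M_n=M\mathbf{Q}_n$ and $G_n=Gal(M_n/\mathbf{Q})$, and let $U_n$ be the inverse image of $U$ in $G_n$.

Since $G_n$ embeds in $G\times Gal(\mathbf{Q}_n/\mathbf{Q})$, its commutator subgroup maps isomorphically onto $\{1,z\}$, and $A_n$ is a maximal abelian subgroup with quotient $\Sigma$. So §3 applies to $G_n$ for all finite $n$, with the same $m$.

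Write $\Lambda(\cdot)$ for the completed group-ring over $\mathbf{Z}_2$. Call a family in $\prod_U\Lambda(A_\infty)$ *admissible* if its image lies in $\mathcal{B}(G_n)$ for every finite $n$. The admissible families form a closed subring.

Let $\kappa:G_\infty\to1+4\mathbf{Z}_2$ be the product of $\tau$ and the cyclotomic character. Let $F_U$ be the fixed field of $U$, of degree $d_U=[G:U]$, and put $K=F_A$. We regard functions on $U_\infty^{ab}$ as functions on the ideals of $F_U$ prime to $S$, by means of the Artin map. For a function $\eta$ on such ideals put $\eta_\ell(\mathfrak{a})=\eta(\ell\mathfrak{a})$. We also put $\tau(\mathfrak{a})=\tau(\mathcal{N}\mathfrak{a})$, where $\mathcal{N}$ is the absolute norm.

By [12] §8 there is a measure $\Delta_U\in\Lambda(U_\infty^{ab})$ such that, for all locally constant $\varepsilon$ on $U_\infty^{ab}$ and all $k\geq1$,
$$\int\varepsilon\kappa^k\,d\Delta_U=2^{-d_U}\Big(L_S(1-k,\varepsilon\tau^k)-\ell^{kd_U}L_S(1-k,(\varepsilon\tau^k)_\ell)\Big).\tag{1}$$
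The factor $2^{-d_U}$ is the extra 2-adic divisibility of [12]. It is available because $2\in S$ and $M_\infty$ is totally real.

**4.2** *Eisenstein series*

Let $k\geq2$ be even and let $\varepsilon:U_\infty^{ab}\to\mathbf{Q}$ be locally constant. Take the Hilbert Eisenstein series of weight $k$ attached to $\varepsilon$ in [12] §6. As in [18] §2, restrict it to the diagonal and apply the Hecke operator $\sum a_\nu q^\nu\mapsto\sum a_{d_U\nu}q^\nu$. Note that $d_U$ is a power of 2. For a suitable even $N$, all of whose prime factors are in $S$, we obtain a modular form of weight $kd_U$ on $\Gamma_1(N)$,
$$E_U(k,\varepsilon)=2^{-d_U}L_S(1-k,\varepsilon)+\sum_{\nu\geq1}\Big(\sum_{(\alpha,\mathfrak{b})}\varepsilon(\mathfrak{b})\mathcal{N}\mathfrak{b}^{k-1}\Big)q^\nu .$$
Here $\alpha$ is a totally positive integer of $F_U$ of trace $d_U\nu$, and $\mathfrak{b}$ is an integral ideal of $F_U$ which is prime to $S$ and contains $\alpha$.

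The Eisenstein series of a character has that character as its nebentypus, and the diamond operators commute with the Hecke operator. Hence $\langle\ell\rangle E_U(k,\varepsilon)=E_U(k,\varepsilon_\ell)$. We extend these formulae $\mathbf{Q}_2$-linearly in $\varepsilon$.

We shall need the $q$-expansion principle in the following form ([12] (0.3), see also [16]). Let $\mathcal{E}$ be a $\mathbf{Q}_2$-linear combination of forms of weight $k'$ on $\Gamma_1(N)$ with rational $q$-expansions. If $a_\nu(\mathcal{E})\in\mathbf{Z}_2$ for all $\nu\geq1$, then
$$a_0(\mathcal{E})-\ell^{k'}a_0(\langle\ell\rangle\mathcal{E})\in\mathbf{Z}_2.\tag{2}$$

**Proposition 4.3**

*The family $(ver_U(\Delta_U))_U$ is admissible.*

**Proof**

Fix $n$. Let $\lambda=(\lambda_U)$ be a $\mathbf{Q}_2$-linear form on $\prod_U\mathbf{Q}_2[A_n]$ which is integral on $\mathcal{B}(G_n)$. Since $\mathcal{B}(G_n)$ is a finitely generated $\mathbf{Z}_2$-module, it suffices to show that every such $\lambda$ is integral on our family.

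Put $\varepsilon_U=\lambda_U\circ ver_U$, a locally constant function on $U_\infty^{ab}$. For even $k\geq2$ consider the form
$$\mathcal{E}=\sum_UE_U(k[U:A],\varepsilon_U),$$
which has weight $2^mk$.

Fix $\nu\geq1$, and let $X$ be the finite set of pairs $(\alpha,\mathfrak{a})$ which occur in the $\nu$-th coefficient for the field $K$. Weight it by the Artin symbol of $\mathfrak{a}$ in $A_n$. Since $K/\mathbf{Q}$ is unramified outside $S$, the map $(\alpha,\mathfrak{b})\mapsto(\alpha,\mathfrak{b}\mathcal{O}_K)$ identifies the corresponding set of pairs for $F_U$ with $X^U$. Extension of ideals corresponds to the transfer.

Suppose that $x=(\alpha,\mathfrak{a})$ has stabiliser $W$, so that $\mathfrak{a}=\mathfrak{c}\mathcal{O}_K$ for an ideal $\mathfrak{c}$ of $F_W$. For $U\subseteq W$ and $\mathfrak{b}=\mathfrak{c}\mathcal{O}_{F_U}$ we have
$$\mathcal{N}\mathfrak{b}^{k[U:A]-1}=\mathcal{N}\mathfrak{a}^k\cdot(\mathcal{N}\mathfrak{c}^{-1})^{[W:U]}.$$
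Here $\mathcal{N}\mathfrak{c}^{-1}\in\mathbf{Z}_2$, and both norms are constant on the orbit of $x$. By Lemma 3.5 with $Y=W/A$, the coefficient $a_\nu(\mathcal{E})$ is the value of $\lambda$ on an element of $\mathcal{B}(G_n)$. It is therefore integral.

Now (1) and (2) give
$$\sum_U\int\varepsilon_U\,\kappa^{k[U:A]}\,d\Delta_U\in\mathbf{Z}_2.$$
Letting $k$ tend 2-adically to zero completes the proof. □

**Lemma 4.4**

(i) *Suppose that $D\in\Lambda(G_\infty^{ab})$ satisfies*
$$\psi(D)=\tfrac12L_S(0,\psi\tau)\,(1-\kappa(\sigma_\ell)\psi(\sigma_\ell))$$
*for all linear characters $\psi$ of finite order. Then the norm of $D$ to $\Lambda(A_\infty/\langle z\rangle)$ is not a zero-divisor modulo 2.*

(ii) *If $g\in A_\infty$ and $\kappa(g)\neq1$, then $1-g$ is not a zero-divisor in $\Lambda(A_\infty/\langle z\rangle)/2$.*

**Proof**

Let $B$ be $G_\infty^{ab}$ or $A_\infty/\langle z\rangle$. It is the product of $\mathbf{Z}_2$ and a finite abelian group. Write $\bar b$ for the image of $b\in B$ in $\Gamma=Gal(\mathbf{Q}_\infty/\mathbf{Q})$. An element of $\Lambda(B)/2$ is a non-zero-divisor precisely when, for every character $\alpha$ of $B$ of odd order, its image in $\overline{\mathbf{F}}_2[[\Gamma]]$ under $b\mapsto\alpha(b)\bar b$ is non-zero. Part (ii) follows at once.

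The image of $D$ is the reduction of the Iwasawa series of $\frac12L_2(s,\alpha)$ multiplied by Euler factors at odd primes. When $\alpha=1$ the factor at $\ell$ cancels the pole. The Euler factors are non-zero modulo 2, because odd primes have non-trivial Frobenius in $\Gamma$. The Iwasawa series has $\mu$-invariant zero by the theorem of Ferrero and Washington [13]. So $D$ is a non-zero-divisor modulo 2.

Finally, the determinant of an injective endomorphism of a finite free module over a commutative ring is a non-zero-divisor. This proves (i). □

## 5 Conjecture 2.3 for CM fields with abelian real subfield

**5.1** Let $M$ and $K$ be as in §4.1, and let $p$ be any prime. Given a representative $\omega$ of $T\Omega(M(i)/\mathbf{Q},0)$, define
$$f(\theta)=\omega(\theta\tau)\qquad(\theta\in R(G)).$$
By §2.5 the class of $f$ modulo $Det(\mathbf{Z}_p[G]^*)$ does not depend on $\omega$.

Apply Theorem 2.4(i) to the maximal abelian subfield of $M(i)$. It shows that $f$ is given on linear characters by a unit of $\mathbf{Z}_p[G^{ab}]$. Lifting this unit and dividing by its determinant, we may make $f$ trivial on linear characters. We then call $f$ *normalised*.

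For normalised $f$, Theorem 2.4(ii), applied to $M(i)/K$, gives a unit $v\in\mathbf{Z}_p[A]^*$ with
$$\psi(v)=f(Ind_A^G\psi)\quad\text{for all linear characters }\psi\text{ of }A.$$
Since $\psi(v)=1$ whenever $\psi(z)=1$, we have $v\in1+(1-z)\mathbf{Z}_p[A]$.

**Theorem 5.2**

*Let $L$ be a CM field which is Galois over $\mathbf{Q}$ and whose maximal real subfield $L^+$ is abelian over $\mathbf{Q}$. Then $T\Omega(L/\mathbf{Q},0)=0$.*

**Proof**

By Theorem 2.4(i) we may assume that $G=Gal(L/\mathbf{Q})$ is not abelian. Its commutator subgroup is then $\{1,z\}$, where $z$ is complex conjugation on $L$. Also $i\notin L$, since otherwise $L=L^+(i)$ would be abelian.

*Step 1: twisting by $\tau$.*

Write $Gal(L(i)/\mathbf{Q})=G\times\langle\iota\rangle$, where $\iota$ fixes $L$ and $G$ fixes $i$. Let $M$ be the fixed field of $z\iota$. It is totally real, $M(i)=L(i)$, and restriction identifies $G$ with $Gal(M/\mathbf{Q})$.

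A character $\theta$ of $G$ may be inflated to $Gal(L(i)/\mathbf{Q})$ through either $L$ or $M$, giving $\theta_L$ and $\theta_M$. On $M$ the element $\iota$ acts as $z$. Hence, for irreducible $\theta$,
$$\theta_L=\begin{cases}\theta_M&\text{if }\theta\text{ is linear},\\ \theta_M\tau&\text{otherwise.}\end{cases}$$

Let $\omega$ be a representative of $T\Omega(L(i)/\mathbf{Q},0)$, and put $f(\theta)=\omega(\theta_M\tau)$ as in §5.1. Then $\theta\mapsto\omega(\theta_L)$ is a representative of $T\Omega(L/\mathbf{Q},0)$, and it agrees with $f$ on the non-linear irreducible characters.

By Theorem 2.4(i) for $L^+(i)$, there is a unit $u_0+u_1\iota$, with $u_0,u_1\in\mathbf{Z}_p[G^{ab}]$, such that for linear $\theta$
$$\omega(\theta_L)=\theta(u_0+u_1),\qquad f(\theta)=\theta(u_0-u_1).$$
The quotient of these values is $\theta(1+2x)$, where $x=u_1(u_0-u_1)^{-1}$. Lift $x$ to $\tilde x\in\mathbf{Z}_p[G]$ and put $u=1+(1+z)\tilde x$. Then $Det(u)$ equals $\theta(1+2x)$ on linear characters and 1 on the other irreducible characters. So $u$ is a unit, and $\omega(\theta_L)=f(\theta)\,Det(u)(\theta)$ for all $\theta$.

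It therefore suffices to prove that $f\in Det(\mathbf{Z}_p[G]^*)$. For odd $p$ this follows from §5.1 and Proposition 3.2. From now on $p=2$.

*Step 2: passage to the limit.*

Apply Lemma 2.6 and §5.1 to each field $M_n$, with the same $S$ and $\ell$. We obtain normalised functions $f_n$, units $v_n\in1+(1-z)\mathbf{Z}_2[A_n]$, and square matrices $\Phi^{(n)}$ over $\mathbf{Z}_2[G_n]$ such that
$$f_n(\theta)\,Det(\Phi^{(n)})(\theta)=2^{-\theta(1)}L_S(0,\theta\tau)\,Det(1-\kappa(\sigma_\ell)\sigma_\ell)(\theta)\tag{3}$$
for all characters $\theta$ of $G_n$. Here $\kappa(\sigma_\ell)=\tau(\ell)\ell$, and the normalising unit has been absorbed into one column of $\Phi^{(n)}$. By naturality, the restriction of $f_n$ to $R(G)$ is congruent to $f$ modulo $Det(\mathbf{Z}_2[G]^*)$.

Lift $\Phi^{(n)}$ to a matrix over $\Lambda(G_\infty)$. Lift $v_n$ to $1+(1-z)y_n$ with $y_n\in\Lambda(A_\infty)$. By compactness we may pass to a subsequence along which $y_n$ converges to some $y$, and each $\Phi^{(n)}_U$ converges to some $D_U\in\Lambda(U_\infty^{ab})$. Put
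$$\Theta_U=D_U\quad(U\neq A),\qquad\Theta_A=(1+(1-z)y)D_A.$$
Let $\psi$ be a linear character of $U_\infty$ of finite order. If $U\neq A$ then $f_n(Ind\,\psi)=1$ for large $n$, by §3.1. Thus (3) gives, for every $U$,
$$\psi(\Theta_U)=2^{-d_U}L_S(0,\psi\tau)\,\psi\big((1-\kappa(\sigma_\ell)\sigma_\ell)_U\big).\tag{4}$$

*Step 3: the congruence.*

Let $t$ be the automorphism of $\Lambda(G_\infty)$, or of $\Lambda(U_\infty^{ab})$, which sends a group element $h$ to $\kappa(h)h$. It commutes with the operation $\Phi\mapsto\Phi_U$. Let $g_U\in U_\infty^{ab}$ be the Artin symbol of $\ell\mathcal{O}_{F_U}$. By (1) with $k=1$,
$$\psi(t\Delta_U)=2^{-d_U}L_S(0,\psi\tau)\,\psi(t(1-g_U)).$$
Comparing this with (4) for all $\psi$, we find that
$$(1-g_U)\,t^{-1}\Theta_U=\Delta_U\cdot(1-\sigma_\ell)_U .$$
The transfer sends each $g_U$ to $g=g_A$. By Propositions 3.6 and 4.3, and because the admissible families form a ring, the family
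$$\big((1-g)\,ver_U(t^{-1}\Theta_U)\big)_U$$
is admissible.

The family $(ver_U(t^{-1}D_U))_U$ is a limit of the families attached to the matrices $t^{-1}\Phi^{(n)}$, so it is admissible by Proposition 3.6. The constant family $g$ is admissible because $\Sigma$ fixes $g$. Hence
$$\big((1-g)\,ver_U(t^{-1}D_U)\big)_U$$
is admissible too.

The difference of the two displayed families vanishes at every $U\neq A$. At $A$ it is $(1-g)\,t^{-1}((1-z)yD_A)$, which is killed by $1+z$. Applying Lemma 3.4 at each finite level, and then applying $t$, we obtain
$$(1-z)\,y\,D'\in2^m\Lambda(A_\infty),\qquad\text{where }D'=t(1-g)\cdot D_A.\tag{5}$$

*Step 4: cancellation.*

Put $\Lambda_-=\Lambda(A_\infty)/(1+z)$. Multiplication by $1-z$ identifies $\Lambda_-$ with the annihilator of $1+z$ in $\Lambda(A_\infty)$. So (5) says that $yD'\in2^m\Lambda_-$. The ring $\Lambda_-$ has no 2-torsion, and $\Lambda_-/2=\Lambda(A_\infty/\langle z\rangle)/2$.

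Modulo $1-z$ the element $D_A$ is the norm of $D_G$, since the same is true of $\Phi^{(n)}_A$ and $\Phi^{(n)}_G$. By (4), the element $D_G=\Theta_G$ satisfies the hypothesis of Lemma 4.4(i). Moreover $t$ is the identity modulo 2, and $\kappa(g)=\kappa(\sigma_\ell)^{2^m}\neq1$. By Lemma 4.4, $D'$ is not a zero-divisor in $\Lambda_-/2$. Hence it is not a zero-divisor in $\Lambda_-/2^m$, and the image of $y$ lies in $2^m\Lambda_-$.

The ideal $(2^m,1+z)$ of $\mathbf{Z}_2[A]$ is open. It therefore contains the image of $y_n$ for all large $n$ in our subsequence. For such $n$, the image of $v_n-1=(1-z)y_n$ in $\mathbf{Z}_2[A]$ lies in $(2^{m+1},1+z)$. By Proposition 3.2 the restriction of $f_n$ to $R(G)$ lies in $Det(\mathbf{Z}_2[G]^*)$. Hence so does $f$.

Since $p$ and the isomorphism $\mathbf{C}\cong\mathbf{C}_p$ were arbitrary, the theorem follows from §2.1. □

**Corollary 5.3**

*Let $L$ be as in Theorem 5.2, and let $E/F$ be a Galois extension with $F\subseteq E\subseteq L$. Then Conjecture 2.3, the lifted root number conjecture of [15], and Chinburg's conjecture $\Omega(E/F,3)=W_{E/F}$ all hold for $E/F$.*

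**Proof**

The first assertion follows from Theorem 5.2 by naturality. It is shown in [3] that it implies the other two. □

**Corollary 5.4**

*Let $N/\mathbf{Q}$ be a totally imaginary Galois extension whose group is the quaternion group of order eight. Then*
$$T\Omega(N/\mathbf{Q},0)=0,\qquad\Omega(N/\mathbf{Q},3)=W_{N/\mathbf{Q}}.$$
*Furthermore, the invariant $T\Omega(N/\mathbf{Q},1)$ of [2] and Chinburg's invariant $\Omega(N/\mathbf{Q},1)$ both vanish.*

**Proof**

Complex conjugation is the unique involution of the quaternion group. So $N$ is a CM field with biquadratic real subfield, and Corollary 5.3 applies.

By [2] §5, the vanishing of $T\Omega(N/\mathbf{Q},1)$ follows from that of $T\Omega(N/\mathbf{Q},0)$ and of the epsilon constant invariant $T\Omega^{loc}(N/\mathbf{Q},1)$. The latter vanishes by Snaith [22] when the decomposition group at 2 is a proper subgroup, and by Bley and Debeerst [1] for all Galois fields of degree at most 15. Finally, the vanishing of $T\Omega(N/\mathbf{Q},1)$ implies that of $\Omega(N/\mathbf{Q},1)$, by [2] §3. □
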